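\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{On the Number of Variables in Exact and Approximate Formulations of the Spanning Tree Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spanning trees of $K_n$ have two classical linear descriptions. One has $O(n^2)$ variables and exponentially many inequalities; the other has $O(n^3)$ of each. It was recently shown that nearly $n^3$ inequalities are necessary.

We show that nearly $n^3$ \emph{variables} are necessary unless the number of inequalities is huge, and that this remains true for approximations. A linear program with $r$ inequalities which contains all spanning trees and implies $x(E(S))\le |S|-\eps$ for all $S\neq\emptyset$ has $\Omega\bigl(n^3(\eps/\log(rn))^{\gamma}\bigr)$ variables, for an absolute constant~$\gamma$. This is optimal up to the value of~$\gamma$. Hence every formulation of the Spanning Tree polytope with $n^{3-\delta}$ variables has $2^{n^{\Omega(\delta)}}$ inequalities, and every linear program approximating Minimum Cost Arborescence within a factor $n^{o(1)}$ has size at least $n^{3-o(1)}$.
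\end{abstract}

\section{Introduction}\label{sec:intro}
Let $P_n$ be the convex hull of the characteristic vectors of the spanning trees on $[n]:=\{1,\dots,n\}$. Write $E(S)$ for the set of edges inside~$S$. For $0<\eps\le1$, consider the system
\begin{subequations}\label{eq:system}
\begin{align}
 x(E([n]))&=n-1,\\
 x(E(S))&\le |S|-\eps &&\forall\, \emptyset\ne S\subseteq[n],\label{eq:subtour}\\
 x&\ge0.
\end{align}
\end{subequations}
For $\eps=1$ it describes $P_n$, by a theorem of Edmonds~\cite{Edm}. For every $\eps>0$ its integer solutions are the spanning trees, and $\eps$ is the margin by which cycles are cut off.

An \emph{$\eps$-formulation} is a polyhedron $Q\subseteq\RR^D$, given by $r$ inequalities and any number of equations, with an affine image which contains $P_n$ and satisfies~\eqref{eq:system}. We call $D$ its number of \emph{variables}. The $1$-formulations are the extended formulations of~$P_n$. Those of Wong~\cite{Wong} and Martin~\cite{Martin} have $D,r=O(n^3)$, and Goemans asked whether one can do better.

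Khoshkhah and Theis~\cite{KT} proved that the support of the slack matrix cannot certify more than $O(n^2\log n)$ inequalities. Pokutta~\cite{Pok} obtained a cubic bound for symmetric formulations, and also for symmetric approximations of the maximization problem. Very recently, Pelleriti and Pokutta~\cite{PP} proved $r=\Omega(n^3/\log^7n)$ for all extended formulations of~$P_n$.

This leaves two ways in which the cubic barrier might still be avoided. The first is to use few variables and more inequalities, which is attractive when inequalities are generated on demand. A lower bound on $r$ does not exclude this: Edmonds' system has only $\binom n2$ variables, and Minimum Cut has a formulation with $O(n^2)$ variables and $O(n^3)$ inequalities~\cite{Carr}. The second is to give up exactness. For $\eps<1$ the slacks of~\eqref{eq:subtour} are all positive, so arguments which rely on zeros do not apply. We close both ways at once.

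\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ such that every $\eps$-formulation with $D$ variables and $r$ inequalities satisfies
\[
 \min(D,r)=\Omega\Bigl(n^3\bigl(\eps/\log_2(rn)\bigr)^{\gamma}\Bigr).
\]
\end{theorem}

In particular, every formulation of $P_n$ of polynomial size has at least $n^3/(\log n)^{O(1)}$ variables. With $n^{3-\delta}$ variables, $2^{\Omega(n^{\delta/\gamma})}$ inequalities are needed. Theorem~\ref{thm:main} also contains a near-cubic bound on the extension complexity, though with a worse logarithmic factor than~\cite{PP}. Polynomial dependence on both $\eps$ and $\log r$ is unavoidable:

\begin{theorem}\label{thm:upper}
For $1\le k\le n$ there is an $\eps$-formulation with $O(n^2+\eps n^3/k)$ variables and $O(4^kn^3)$ inequalities.
\end{theorem}

A linear program \emph{approximates} a $0/1$ minimization problem within a factor $\rho$ if its projection contains all feasible solutions and, for all nonnegative costs, its optimum is at least $1/\rho$ times the true one.

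\begin{corollary}\label{cor:arb}
If a linear program with $r$ inequalities approximates Minimum Cost Arborescence on $n$ nodes within a factor~$\rho$, then it has $\Omega\bigl(n^3/(\rho\log (rn))^\gamma\bigr)$ variables and $\Omega\bigl(n^3/(\rho\log n)^\gamma\bigr)$ inequalities. The bound on the inequalities also holds for directed Minimum Cut.
\end{corollary}

Several ingredients of the proof have precedents. Our trees generalize the double brooms of~\cite{PP}, where the idea of comparing rows that omit one vertex or two adjacent vertices also appears. Shifted slack matrices were used in~\cite{BFPS}. Influential coordinates and low-degree truncation were brought to extended formulations by Chan, Lee, Raghavendra and Steurer~\cite{CLRS}. The extrapolation in $1/t$ below is modeled on the collision lower bound~\cite{AS}, and the use of Lewis weights on subspace embeddings in~$\ell_1$~\cite{Tal,CP}.

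\paragraph{Outline.}
Section~\ref{sec:easy} proves Theorem~\ref{thm:upper}, reduces the lower bounds to a statement about matrices, and collects three tools. Section~\ref{sec:tree} describes the hard instances. Section~\ref{sec:proof} proves the lower bound, and Section~\ref{sec:concl} lists what remains open.

\section{The Easy Bound on the Number of Variables}\label{sec:easy}

\subsubsection*{The Flow Formulation}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take arc variables $y\ge0$ with $x_{vw}=y_{vw}+y_{wv}$ and $y_{vv}=0$. Require out-degree $0$ at node~$1$ and out-degree $1$ elsewhere. Then $x(E(S))=|S\setminus\{1\}|-y(\delta^{\rm out}(S))$. Split the nodes other than~$1$ into at most $2\eps n+1$ groups of size at most $1/\eps$. For each group, require a flow $0\le f\le y$ which sends $\eps$ units from each of its members to node~$1$. Every tree, oriented towards~$1$, admits these flows, and they imply~\eqref{eq:subtour}.

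To save variables, split $[n]$ into $\lceil n/k\rceil$ cells of size at most~$k$. For each flow and each ordered pair $(A,A')$ of cells, keep only the row sums $\alpha\ge0$ and the column sums $\alpha'\ge0$ of $f$ on $A\times A'$. Flow conservation involves only these. By the max-flow min-cut theorem, they come from some $0\le f\le y$ if and only if $\alpha(A)=\alpha'(A')$ and
\[
 \alpha(X)\le\alpha'(X')+y\bigl(X\times(A'\setminus X')\bigr)\qquad\forall X\subseteq A,\ X'\subseteq A'.
\]
Each flow now takes $O(n^2/k)$ variables and $O(4^kn^2)$ inequalities.
\end{proof}

\subsubsection*{Factorizations}
Let $\kappa(S,T)$ be the number of components of the forest which the tree $T$ induces on~$S$. The slack of~\eqref{eq:subtour} at $T$ is $\kappa(S,T)-\eps$. We will prove the following.

\begin{theorem}\label{thm:matrix}
Suppose that $a_j,b_j\ge0$ and
\begin{equation}\label{eq:fact}
 \kappa(S,T)-\eps=\sum_{j=1}^r a_j(S)\,b_j(T)
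\end{equation}
for all nonempty $S\subseteq[n]$ and all spanning trees~$T$. Then the functions $b_1,\dots,b_r$ span a space of dimension $d=\Omega\bigl(n^3(\eps/\log_2(rn))^\gamma\bigr)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:arb}]
We follow Yannakakis~\cite{Yan}. Lift each tree to a point of~$Q$, let $b_j(T)$ be the slack of the $j$th inequality at that point, and add the constant function~$1$. Farkas' Lemma gives~\eqref{eq:fact} with $r+1$ terms. All $b_j$ are affine functions of the lifted point, so $d\le\min(D,r)+1$.

For arborescences, add a root~$0$, orient $T$ towards node~$1$, and add the arc $(1,0)$. For $\emptyset\neq S\subseteq[n]$, put cost $1$ on the arcs leaving $S$ and cost $0$ elsewhere. The optimum is~$1$, and $T$ costs $\kappa(S,T)$. So we obtain~\eqref{eq:fact} with $\eps=1/\rho$.

For cuts, put capacity $1$ on the arcs of this arborescence and on all arcs leaving~$0$, and capacity $0$ elsewhere. The minimum cut is~$1$, and the cut of $S$ has capacity $\kappa(S,T)$. This gives~\eqref{eq:fact} with the roles of the factors exchanged, and still $d\le r+1$. When bounding $r$ we may assume $r\le n^3$.
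\end{proof}

\subsubsection*{Three Tools}
A subset $Y$ of a finite set is \emph{$q$-random} if it contains each element independently with probability~$q$. For $q\le1/2$ and a function $f$ of such a set, put
\[
 \hat f(J):=\Ex\Bigl[f(Y)\prod_{u\in J}\frac{\one[u\in Y]-q}{1-q}\Bigr].
\]
If each $u$ is included with probability $q(1+\zeta_u)$ instead, then the mean of $f$ becomes
\begin{equation}\label{eq:expand}
 \sum_J\hat f(J)\prod_{u\in J}\zeta_u .
\end{equation}
Parseval's identity reads $\sum_J\hat f(J)^2\bigl((1-q)/q\bigr)^{|J|}=\Ex f^2$.

\begin{lemma}[Level inequality]\label{lem:level}
If $g\geq 1$ and $0\le f\le2^{3g}\Ex f$, then $\sum_{|J|=k}\hat f(J)^2\le(24g)^k(\Ex f)^2$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Let $f_k$ be the degree-$k$ part of~$f$. Hypercontractivity \cite[Chapter~10]{OD} gives $\|f_k\|_{3g}\le(3g/q)^{k/2}\|f_k\|_2$. The norm of $f$ with the dual exponent is at most $2\Ex f$. Applying H\"older's inequality to $\|f_k\|_2^2=\Ex ff_k$ yields $\|f_k\|_2^2\le4(3g/q)^k(\Ex f)^2$. Multiply by $(q/(1-q))^k$.
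\end{proof}

\begin{lemma}\label{lem:markov}
Let $g\ge7$ be an integer. Let $F$ be a polynomial of degree at most $g+1$ with $|F(1/t)|\le1$ for all integers $t\in[g^3,g^6]$. Then $|F'|\le g^6$ and $|F''|\le g^{12}$ on $[0,g^{-3}]$.
\end{lemma}
\begin{proof}
On this interval, Markov's inequality for polynomials gives $\max|F'|\le2(g+1)^2g^3\max|F|$. Every point of the interval is within $g^{-6}$ of one of the points $1/t$, so $\max|F|\le2$. Now apply Markov's inequality to $F$ and to~$F'$.
\end{proof}

\begin{lemma}[Lewis weights]\label{lem:lewis}
Let $F_\iota$ be finitely many nonzero functions of $T$ which span a space of dimension at most~$d$. There are weights $\omega_\iota>0$ with $\sum\omega_\iota\le d$, unit vectors $\theta_\iota$, and vectors $\Phi(T)$ such that
\[
 F_\iota(T)=\omega_\iota\langle\theta_\iota,\Phi(T)\rangle,\qquad\sum_\iota\omega_\iota\theta_\iota\theta_\iota^\top=I .
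\]
The weights vary continuously when the $F_\iota$ are rescaled by positive factors. Moreover, $|F_\iota(T)|\le\omega_\iota\sum_{\iota'}|F_{\iota'}(T)|$.
\end{lemma}
\begin{proof}
View the $F_\iota$ as vectors in their span. By Lewis' theorem \cite{Lewis,CP} there are positive weights with $\omega_\iota^2=F_\iota^\top M^{-1}F_\iota$, where $M=\sum F_\iota F_\iota^\top/\omega_\iota$. Put $\theta_\iota=M^{-1/2}F_\iota/\omega_\iota$, and take traces to bound $\sum\omega_\iota$. If the $F_\iota$ are rescaled by factors in $[1/\alpha,\alpha]$ and the weights change by a factor of at most $R$, attained by some weight, then the defining equations give $R^2\le\alpha^4R$. This proves continuity. The last claim follows from $\Phi(T)=\sum_{\iota'}F_{\iota'}(T)\theta_{\iota'}$.
\end{proof}

\section{A Random Broom}\label{sec:tree}
Fix a factorization~\eqref{eq:fact}. Let $g_0$ be a large absolute constant, and set
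\[
 g:=\lceil g_0\eps^{-1}\log_2(rn)\rceil,\quad m:=g^{40},\quad \ell:=gm,\quad L:=3\ell,\quad p:=\frac1{8m},\quad\lambda:=g^{-12},\quad\tau:=L^{-10}.
\]
Assume, for a contradiction, that $d\le n^3/g^\gamma$, where $\gamma$ is a large constant chosen last. As $d\ge1$, we have $n\ge g^{\gamma/3}$. We write $\poly$ for $g^{O(1)}$, with an exponent independent of~$\gamma$. A quantity is \emph{negligible} if it is at most $\poly\cdot g^{-\Omega(\gamma)}$. For instance, $1/n$, $d/n^3$ and $rn^62^{-g}$ are negligible. Note that $\eps\ge g_0/g$.

Drop the terms with $b_j\equiv0$ and scale the others to $\max b_j=1$. Then $a_j\le n$. Put $a_j(\emptyset):=0$, and then add $2^{-g}$ to every~$a_j$. Now $2^{-g}\le a_j\le n+1$, and
\begin{equation}\label{eq:fact2}
 \sum_ja_j(S)b_j(T)=\kappa(S,T)-\eps_T\quad(S\ne\emptyset),\qquad\text{where }\eps/2\le\eps_T\le\eps .
\end{equation}

\subsubsection*{The Trees}
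A \emph{skeleton} is a sequence $K=(c_i,v_i,w_i)_{i\in[\ell]}$ of $L$ distinct vertices; we also regard it as a set. Its \emph{centers} are $C=(c_i)_{i\in[\ell]}$, and we write $e_i:=(v_i,w_i)$. A \emph{broom} with skeleton $K$ consists of the path $w_1\cdots w_\ell$, the paths $c_iv_iw_i$, and a set $W_i$ of leaves attached to each~$c_i$. The sets $W_i$ partition $[n]\setminus K$.

We split the index set $[\ell]$ into $g$ \emph{rows} of size~$m$. Suppose that every $u\notin K$ has been assigned a row, $\row(u)$. In the \emph{random broom}, each $u\notin K$ independently joins $W_i$ for a uniformly random $i\in\row(u)$. The variables
\[
 Z_{i,u}:=\one[u\in W_i]-\tfrac1m\one[i\in\row(u)]
\]
have mean zero and are independent for different~$u$.

\subsubsection*{The Sets}
A \emph{ground set} is a set $U\subseteq[n]$ with $|U|\ge n/2$. Fix one. We will draw a $p$-random $Y\subseteq U$ and then a uniformly random $S\subseteq Y$.

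For given $Y$ and $j$, let $f$ be the restriction of $a_j$ to the subsets of~$Y$, with $q=1/2$. A nonempty $J\subseteq Y$ is \emph{influential} (for $j$, at $Y$) if $|\hat f(J)|\ge\tau^{|J|}\Ex f$. By Lemma~\ref{lem:level}, there are at most $H^k$ influential sets of size~$k$, where $H:=24g/\tau^2=\poly$. For a pair $e=(v,w)$ of distinct vertices of~$Y$, put
\[
 \phi_{j,e}(Y):=2^{-g}+\one[e\text{ is influential}]\cdot\Ex\bigl[a_j(S)\bigm|v\notin S,\ w\in S\bigr].
\]
We regard this as a function of the $p$-random subset $Y\setminus e$ of $U\setminus e$. Its mean is denoted by $\mu_{j,e}$, and its \emph{leaders} are
\[
 \Lambda_{j,e}:=\{u\in U\setminus e:\ |\hat\phi_{j,e}(\{u\})|\ge\lambda\mu_{j,e}\}.
\]
By Lemma~\ref{lem:level}, $|\Lambda_{j,e}|\le24g^{25}$. To see what is meant, think of the flow formulation. There the inequality $f_{vw}\ge0$ for the flow out of $u$ is used by sets $S$ with $u,w\in S$ and $v\notin S$, and $u$ is its leader.

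For a skeleton $K\subseteq Y$, call $(j,i)$ \emph{clean} if every subset of $K$ which is influential for $j$ is contained in~$e_i$. Put
\[
 \phi^K_{j,i}(Y):=\phi_{j,e_i}(Y)\cdot\one[(j,i)\text{ is clean}].
\]
We regard this as a function of the $p$-random subset $Y\setminus K$ of $U\setminus K$, with mean $\mu^K_{j,i}$. The triple $(j,i,K)$ is \emph{stable} if
\[
 |\hat\phi^K_{j,i}(J)-\hat\phi_{j,e_i}(J)|\le\lambda\mu_{j,e_i}\qquad\text{for all }J\subseteq U\setminus K,\ |J|\le1 .
\]

An \emph{exclusion rule} for $U$ is a set of triples $(j,i,K)$, with $K\subseteq U$, which has two properties. It contains all unstable triples. And for all $j,i,e$, at most a $\poly/n$ fraction of the skeletons $K\subseteq U$ with $e_i=e$ give an excluded triple. Given a rule, $K$ and $i$, we write $\sum'_j$ for the sum over those $j$ for which $(j,i,K)$ is not excluded.

The proof of Theorem~\ref{thm:matrix} has two halves. The first says that a random broom carries a substantial flow from leaders $u\in W_i$ across the edges $e_i$ above them.

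\begin{lemma}[Leader Lemma]\label{lem:leader}
Let $V_1\subseteq U$, where $1-|V_1|/n$ is negligible, and fix an exclusion rule for~$U$. Let $K$ be a uniformly random skeleton in~$V_1$, let the rows be assigned in any way that depends only on~$K$, and let $T$ be the random broom. Then, except with negligible probability,
\[
 \sum_i\sideset{}{'}\sum_j\mu_{j,e_i}b_j(T)\le8g^8
 \quad\text{and}\quad
 \Xi_U:=\sum_i\sideset{}{'}\sum_j\mu_{j,e_i}b_j(T)\,|\Lambda_{j,e_i}\cap W_i|\ge\frac\eps{20}.
\]
\end{lemma}

The second half uses the bound on $d$ to choose the ground sets and the rows so that this flow is small.

\section{Proof of the Lower Bound}\label{sec:proof}

\subsubsection*{Most Skeletons Are Stable}
\begin{lemma}\label{lem:cond}
Let $|X|\ge n/3$, $q\in\{p,p/2\}$ and $f\colon2^X\to[2^{-g},2^g]$. Let $K'$ be a uniformly random sequence of distinct elements of~$X$, of a given length at most~$L$. Define $f'(Y):=f(Y\cup K')$ for $Y\subseteq X\setminus K'$. Except with probability $\poly/n$, we have $|\hat f'(J)-\hat f(J)|\le\lambda\,\Ex f/2$ for all $J\subseteq X\setminus K'$ with $|J|\le1$.
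\end{lemma}
\begin{proof}
Force the elements of $K'$ into the set one at a time. If $f$ denotes the current function, then forcing $c$ adds $\frac{1-q}q\hat f(J\cup\{c\})$ to $\hat f(J)$. Apply Lemma~\ref{lem:level} with $k=1,2$. For all but $\poly$ elements~$c$, all these increments are at most $\lambda/(4L)$ times the current mean in absolute value. If this holds at every step, then the mean never doubles, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:stable}
The unstable triples form an exclusion rule.
\end{lemma}
\begin{proof}
Fix $j$, $i$ and $e_i=e$, and let the rest $K'$ of the skeleton be random. By Lemma~\ref{lem:cond}, forcing $K'$ into $Y$ changes the coefficients in question by at most $\lambda\mu_{j,e}/2$, except with probability $\poly/n$. Multiplying by the indicator of cleanness changes each of them by at most
\[
 \beta(K'):=\Ex\bigl[\phi_{j,e}(Y)\,\one[(j,i)\text{ is not clean}]\bigm|K\subseteq Y\bigr].
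\]
By Markov's inequality, it suffices to show $\Ex\beta\le\mu_{j,e}\,\poly/n$.

Draw $K'$ and then~$Y$. Except with probability $e^{-n/\poly}$, the size of $Y':=Y\setminus e$ is within a factor $1\pm\frac1{4L}$ of $p(|U|-2)$. Since $\phi_{j,e}\le2^{2g}\mu_{j,e}$, we may ignore the other sizes. On the remaining sets, the law of $Y'$ has density at most $2$ with respect to the $p$-random law. Given $Y$, the sequence $K'$ is uniform in~$Y'$. At most $3H^{k+2}$ influential sets have exactly $k$ elements outside~$e$. So $(j,i)$ fails to be clean with probability at most $\sum_{k\ge1}3H^{k+2}(L/|Y'|)^k\le\poly/n$.
\end{proof}

\subsubsection*{The Flow Across the Edges $e_i$}
Fix $U$ and an exclusion rule. For a broom $T$ with skeleton $K\subseteq Y\subseteq U$, put
\[
 \psi_i(Y):=\sideset{}{'}\sum_j\phi^K_{j,i}(Y)\,b_j(T).
\]

\begin{lemma}\label{lem:flow}
For every nonempty $A\subseteq[\ell]$ there is a function $\Err_A(K,Y)\ge0$ with the following properties. If $Y\setminus K\subseteq\bigcup_{i\in A}W_i$, then
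\begin{itemize}
\item[(a)] $\sum_{i\in\Gamma}\psi_i(Y)\le2+|A\cap\Gamma|$ for all $\Gamma\subseteq[\ell]$;
\item[(b)] $\sum_{i\in A}\psi_i(Y)\ge\eps/3-\Err_A(K,Y)$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] $\Ex\,\Err_A$ is negligible if $K$ is uniform in $U$ and $Y\setminus K$ is $p$-random in $U\setminus K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be a uniformly random subset of~$Y$. Put $\bar f_j:=\Ex a_j(S)$ and, for $X\subseteq K$, put $f_j(X):=\Ex[a_j(S)\mid S\cap K=X]$. If $X$ contains $c_i$ for all $i\in A$, then the leaves in $S$ create no new components. Hence
\begin{equation}\label{eq:pattern}
 \sum_jf_j(X)b_j(T)=\kappa(X,T)-\eps_T\le L .
\end{equation}
Let $\eta:=2L\tau\ge(1+\tau)^L-1$. If $(j,i)$ is clean, then~\eqref{eq:expand} gives
\begin{equation}\label{eq:junta}
 \bigl|f_j(X)-\Ex[a_j(S)\mid S\cap e_i=X\cap e_i]\bigr|\le\eta\bar f_j .
\end{equation}
Let $\mathcal J_i$ be the set of $j$ for which $(j,i)$ is clean and $e_i$ is influential. These sets are pairwise disjoint. Averaging \eqref{eq:pattern} and~\eqref{eq:junta} over all $X\supseteq C$ shows that
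\begin{equation}\label{eq:mass}
 \sum_i\sum_{j\in\mathcal J_i}\bar f_jb_j(T)\le2L .
\end{equation}

\emph{(a)} Let $X$ consist of all $w_i$, the $c_i$ with $i\in A$, and the $v_i$ with $i\in A\setminus\Gamma$. Then $\kappa(X,T)=1+|A\cap\Gamma|$, and $X\cap e_i=\{w_i\}$ for $i\in\Gamma$. By \eqref{eq:pattern}--\eqref{eq:mass}, the sum in (a) is at most $1+|A\cap\Gamma|+2L\eta+r\ell2^{-g}$.

\emph{(b)} Let $X_0:=\{c_i,v_i:i\in A\}$, and fix $i\in A$. Let $f^{10}_j,f^{01}_j,f^{00}_j,f^{11}_j$ be the values of $f_j$ on the four sets which agree with $X_0$ outside~$e_i$. The superscript records membership of $v_i$ and~$w_i$. Let $\Sigma_{j,i}$ be the sum of the four values, and let $\Delta_{j,i}:=f_j^{10}+f_j^{01}-f_j^{00}-f_j^{11}$. The set with superscript $01$ has $|A|+1$ components, and the other three have~$|A|$. Therefore
\[
 \sum_j\Delta_{j,i}b_j(T)=1,\qquad\sum_j\Sigma_{j,i}b_j(T)\le4L .
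\]
Call $(j,i)$ \emph{live} if $\Delta_{j,i}\ge L^{-5}\Sigma_{j,i}$. The other terms contribute at most $4L^{-4}$ to the first sum. If $(j,i)$ is live and clean, then by~\eqref{eq:junta} the coefficient of $e_i$ is at least $(L^{-5}(1-\eta)-\eta)\bar f_j\ge\tau^2\bar f_j$ in absolute value. In that case $j\in\mathcal J_i$ and
\[
 \Delta_{j,i}\le f_j(X_0)+\phi^K_{j,i}(Y)+\eta\bar f_j .
\]
Call $(j,i)$ \emph{bad} if it is live and not clean, or if $e_i$ is influential for $j$ and $(j,i,K)$ is excluded. Sum over $i\in A$, using \eqref{eq:pattern} for $X_0$, the disjointness of the $\mathcal J_i$, and~\eqref{eq:mass}:
\[
 |A|\le\bigl(|A|-\tfrac\eps2\bigr)+\sum_{i\in A}\psi_i(Y)+L^{-2}+\sum_{i\in A}\ \sum_{j:\,(j,i)\text{ bad}}\Sigma_{j,i}b_j(T).
\]
It remains to bound the last sum independently of~$T$.

Fix $i\in A$. Let $\sigma$ label each vertex of $Y$ independently and uniformly as \emph{in}, \emph{out} or \emph{free}. Let $a_j^\sigma$ be the mean of $a_j$ over the subsets of $Y$ which contain the in-vertices and avoid the out-vertices. Say that $K$ \emph{fits} $\sigma$ if $e_i$ is free, $X_0\setminus e_i$ is in, and the rest of $K$ is out. Then $\Sigma_{j,i}=4\,\Ex[a_j^\sigma\mid K\text{ fits}]$. If $K$ fits, then $\sum_ja_j^\sigma b_j(T)\le L$.

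Let $\omega_j^\sigma$ be the Lewis weights of the functions $a_j^\sigma b_j$. They depend only on~$\sigma$, and Lemma~\ref{lem:lewis} gives $a_j^\sigma b_j(T)\le L\omega_j^\sigma$ whenever $K$ fits. So (b) holds with
\[
 \Err_A(K,Y):=4L\sum_{i\in A}\ \sum_{j:\,(j,i)\text{ bad}}\Ex[\omega_j^\sigma\mid K\text{ fits }\sigma].
\]

\emph{(c)} Fix $i$. Draw $K$ and $Y$, and then $\sigma$ conditioned on fitting. Given $\sigma$, which determines~$Y$, the skeleton is uniform among those that fit. We show that, outside a set of $\sigma$ of probability at most $rn^22^{-g}+e^{-n/\poly}$,
\begin{equation}\label{eq:bad}
 \Pr[(j,i)\text{ is bad}\mid\sigma]\le\poly/n^3\qquad\text{for all }j .
\end{equation}
This suffices, since $\sum_j\omega^\sigma_j\le d$.

We may assume that each label occurs at least $n':=pn/10$ times. Then $k$ given positions of $K$ take given values with probability at most $(2/n')^k$, even conditioned on the other positions. Hence $K$ contains an influential set of size at least $k$ with probability at most $\poly/n^k$, for $k=1,2,3$.

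Given $K\setminus e_i$, the numbers $-\Delta_{j,i}/4$ and $\Sigma_{j,i}/4$ are the coefficient of $e_i$ and the mean of a fixed restriction of~$a_j$. By Lemma~\ref{lem:level}, only $\poly$ choices of $e_i$ are live. If $(j,i)$ is not clean, then some influential $J\subseteq K$ is not contained in~$e_i$. Let $k:=|J\cap e_i|$, so that $|J|\ge k+1$. For a given value of $J\cap e_i$, such a $J$ exists with probability at most $\poly/n^{k+1}$. This event does not involve the other $2-k$ vertices of~$e_i$, and these make $(j,i)$ live with probability at most $\poly/n^{2-k}$. So the first kind of badness obeys~\eqref{eq:bad}.

For the second kind, $e_i$ is influential with probability at most $\poly/n^2$. Fix $j$ and a pair~$e$. Let $\mathcal X$ be the set of sequences $K\setminus e_i$ which complete $e_i=e$ to an excluded triple. Its density among all sequences of $L-2$ distinct vertices of $U$ is at most some $\theta=\poly/n$. Let $\pi(\sigma)$ be its density among the fitting sequences, and put $\pi_0:=\max(8\theta,4gL^2/n')$.

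Given $\sigma$, draw $g$ fitting sequences independently, and consider the event that they are pairwise disjoint and all in~$\mathcal X$. By symmetry under permutations of~$U$, its overall probability is at most $(2\theta)^g$. Given a $\sigma$ with $\pi(\sigma)\ge\pi_0$, its probability is at least $(\pi_0/2)^g\ge(4\theta)^g$. So such $\sigma$ have probability at most $2^{-g}$. A union bound over $j$ and $e$ completes the proof of~\eqref{eq:bad}.
\end{proof}

\subsubsection*{Proof of the Leader Lemma}
The idea is to confine $Y$ to a few of the $W_i$ without changing its distribution. Then (b) says that these few edges $e_i$ carry much flow, while (a) says that an average edge carries little.

For $t\ge1$, \emph{experiment $t$} makes $t$ independent uniform picks in every row. Let $z_i$ be $m/t$ times the number of picks of~$i$, and let $A$ be the support of~$z$. Thus $z_i\le m$ and $|A|\le gt$. Let $Y$ consist of $K$ and, independently, each $u\in U\cap W_i$ with probability $pz_i$. Write $\Psi_i(z)$ for the mean of $\psi_i(Y)$, given $T$ and~$z$. By Lemma~\ref{lem:flow}(a),
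\begin{equation}\label{eq:Psi}
 0\le\Psi_i(z)\le3,\qquad\sum_i\Psi_i(z)\le gt+2 .
\end{equation}

Fix $K$ and~$z$. For $u\in U\setminus K$, put $\zeta_u:=z_i-1$, where $u\in W_i$. Over the random broom, the $\zeta_u$ are independent with mean $0$ and variance at most~$m$. In particular $Y\setminus K$ is $p$-random, given $K$ and~$z$. The law of $K$ has density at most $2$ with respect to that of a uniform skeleton in~$U$. So Lemma~\ref{lem:flow}(b,c) applies. With $s:=g^{15}$, all brooms outside a set of negligible probability satisfy
\begin{equation}\label{eq:gain}
 \Ex_z\sum_{i\in A}\Psi_i(z)\ge\frac\eps3-\frac\eps{20}\qquad\text{in experiment }s .
\end{equation}

Expand each $\phi^K_{j,i}$ by~\eqref{eq:expand} and delete the terms with $|J|>g$. This turns $\Psi_i$ into a polynomial $\tilde\Psi_i(z)$ of degree at most~$g$. Since $mp/(1-p)\le1/4$, Parseval's identity shows that each deleted part has $L^2$-norm at most $2n2^{-g}$ over the random broom. Recall that $b_j\le1$. So, except with negligible probability, $\Ex_z\sum_i|\Psi_i-\tilde\Psi_i|\le1/n$ in all experiments $t\le s$. Fix a broom for which this and~\eqref{eq:gain} hold.

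For a row $R$, let $i_R$ be its first pick. In experiment~$t$, define
\[
 P_R(1/t):=\Ex_z\tilde\Psi_{i_R}(z),\qquad Q_R(1/t):=\Ex_z\frac1m\sum_{i\in R}\tilde\Psi_i(z).
\]
These are polynomials of degree at most $g$ in $1/t$. Indeed, $z-\one=(X_1+\dots+X_t)/t$, where the $X_a$ are independent and identically distributed with mean zero, and $X_a$ records the $a$th picks. Condition on $X_1$ and expand a monomial of degree $k$ in $z-\one$. Terms in which an index $a\ge2$ occurs exactly once have mean zero. So the monomial has mean $t^{-k}$ times a polynomial in $t$ of degree at most~$k/2$.

Only $k=1,2$ contribute to the coefficient of $1/t$, and the contribution of $k=2$ does not depend on~$X_1$. It follows that $P_R(0)=Q_R(0)=\frac1m\sum_{i\in R}\Psi_i(\one)$, where $\Psi_i(\one)=\sum_j'\mu^K_{j,i}b_j(T)$, and that
\[
 G:=\sum_R(P_R-Q_R)'(0)=\sum_i\sideset{}{'}\sum_jb_j(T)\sum_{u\in U\setminus K}\hat\phi^K_{j,i}(\{u\})\,Z_{i,u}.
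\]
By~\eqref{eq:Psi}, Lemma~\ref{lem:markov} applies to $mxQ_R(x)/(4g)$. Its derivative at $0$ gives
\begin{equation}\label{eq:total}
 \sum_i\sideset{}{'}\sum_j\mu^K_{j,i}b_j(T)\le4g^8 .
\end{equation}
Stability gives $\mu_{j,e_i}/2\le\mu^K_{j,i}\le2\mu_{j,e_i}$, so the first claim of the lemma follows.

Lemma~\ref{lem:markov} also applies to $(P_R-Q_R)/8$. By \eqref{eq:gain}, $s\sum_RP_R(1/s)\ge\eps/4$. By \eqref{eq:Psi}, $s\sum_RQ_R(1/s)\le2g^{-9}$. Taylor's formula now yields
\[
 G\ge\frac\eps4-2g^{-9}-\frac{4g^{13}}s\ge\frac\eps5 .
\]

Finally, split the inner sum in $G$ into leaders and other vertices. For $u\notin\Lambda_{j,e_i}$, stability gives $|\hat\phi^K_{j,i}(\{u\})|\le4\lambda\mu^K_{j,i}$. By Lemma~\ref{lem:level}, the squares of these coefficients sum to at most $24g(\mu^K_{j,i})^2$. By Bernstein's inequality, their part of the inner sum is at most
\[
 O\bigl(g/\sqrt m+\lambda g\bigr)\mu^K_{j,i}=O(g^{-11})\mu^K_{j,i}
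\]
for all $j$ and~$i$, except with probability $r\ell2^{-g}$. Each leader $u$ contributes at most $\mu^K_{j,i}(\one[u\in W_i]+1/m)$. With~\eqref{eq:total} we get $G\le O(g^{-3})+2\Xi_U+96g^{33}/m$. Hence $\Xi_U\ge\eps/20$.\qed

\subsubsection*{Choosing the Ground Sets}
From now on $U$ varies, and we show it as a superscript. An \emph{item} is a tuple $\iota=(U,j,e,u)$ with $u\in\Lambda^U_{j,e}$. Its \emph{type} is $(e,u)$, and its \emph{value} is the function $M_\iota:=\mu^U_{j,e}b_j$ of~$T$.

We first bound the total value. Let $Y\subseteq U$ be $p$-random and $S\subseteq Y$ uniform, so that $S$ is $p/2$-random. Put
\[
 h_{j,e}(S):=2^{-g}+a_j(S)\Pr[e\subseteq Y\text{ and $e$ is influential for }j\mid S].
\]
Then $\Ex h_{j,e}\ge p^2\mu^U_{j,e}/4$ and $\sum_eh_{j,e}\le2H^2a_j+n^22^{-g}$. Call the item \emph{safe} for $C\in[n]^\ell$ if $C$ consists of distinct vertices of $U$ and $\Ex[h_{j,e}\mid C\subseteq S]\ge\Ex h_{j,e}/2$. If a broom $T$ has centers $C\subseteq S$, then $\kappa(S,T)\le L$. So~\eqref{eq:fact2} gives a number $B=\poly$ such that, for all $U$ and all brooms $T$ with centers~$C$,
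\begin{equation}\label{eq:safe}
 \sum_{\iota\text{ with ground set }U,\text{ safe for }C}M_\iota(T)\le B .
\end{equation}

Let $\delta:=g^{-\gamma/4}$ and $\Omega:=\{y\in\RR^{[n]}_{\ge0}:\sum_uy_u\le d\}$. To each $y\in\Omega$ we attach three objects.
\begin{itemize}
\item The set $V_1:=\{u:y_u\le\delta n^2\}$. It misses at most $d/(\delta n^2)$ vertices, a negligible fraction.
\item The law $\nu$ of the ground set $\{u:y_u<\theta\delta n^2\}$, for $\theta$ uniform in $[2,3]$.
\item The law $\mathcal D$ of $\ell$ independent vertices, drawn with probabilities proportional to\\ $\max\bigl(0,\min(1,2-y_u/(\delta n^2))\bigr)$.
\end{itemize}
Both $\nu$ and $\mathcal D$ are continuous in~$y$. Every $U$ in the support of $\nu$ contains $V_1$ and all vertices which $\mathcal D$ can draw. Under $\mathcal D$, each sequence has probability at most $2n^{-\ell}$, and each sequence in $V_1$ has probability at least $n^{-\ell}$. By Lemma~\ref{lem:cond}, there is therefore an integer $N\ge n/\poly$, independent of~$y$, with the following property: an item with $\nu(U)>0$ is unsafe for $C\sim\mathcal D$ with probability at most $1/(10N)$.

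For $\vec C=(C_1,\dots,C_N)$, let $I(\vec C)$ be the set of items which are safe for all~$C_a$. Take the Lewis weights of the functions
\[
 F_\iota:=(\nu(U)+2^{-n})M_\iota,\qquad\iota\in I(\vec C).
\]
Let $\omega^{\vec C}(e,u)$ be the total weight of the items of type $(e,u)$, and let $\omega(e,u)$ be its mean over $\vec C\sim\mathcal D^N$. By Lemma~\ref{lem:lewis},
\[
 y\longmapsto\Bigl(\sum_e\omega(e,u)\Bigr)_{u\in[n]}
\]
is a continuous map from $\Omega$ to itself. By Brouwer's theorem it has a fixed point. We fix this $y$, together with its $V_1$, $\nu$, $\mathcal D$ and~$\omega$.

Call a type \emph{light} if $\omega(e,u)\le\sqrt\delta$. Let $V_2$ be the union of the ground sets in the support of~$\nu$. Each $u\in V_2$ has $y_u<3\delta n^2$, so $(e,u)$ is light for all but at most $3\sqrt\delta\,n^2$ pairs~$e$. This is the purpose of the fixed point.

\subsubsection*{Choosing the Rows}
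Let $K$ be a uniformly random skeleton in~$V_1$. A row $R$ \emph{suits} $u$ if $(e_i,u)$ is light for all $i\in R$. Given the earlier rows, a row fails to suit a given $u\in V_2$ with probability at most $6m\sqrt\delta\le1/2$. So, except with probability $n2^{-g}$, every $u\in V_2$ has a row which suits it. We then call $K$ \emph{proper}. Let $\row(u)$ be the first row which suits~$u$, or the first row if there is none.

It remains to specify the exclusion rules. Let $\iota$ be an item of light type $(e,u)$ with $\nu(U)>0$. Say that $\vec C$ \emph{accepts} $\iota$ if $\iota\in I(\vec C)$ and $\omega^{\vec C}(e,u)\le10\sqrt\delta$. This happens with probability at least $0.8$. Put
\[
 q_\iota(C):=\Pr[\vec C\text{ accepts }\iota\mid C_1=C].
\]
Acceptance is a symmetric function of the $N$ independent sequences~$C_a$, so $q_\iota$ has variance at most $1/(4N)$. Thus $q_\iota(C)<1/2$ has probability at most $3/N$ under~$\mathcal D$.

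For $U$ in the support of~$\nu$, exclude $(j,i,K)$ if it is unstable. Exclude it also if $K\subseteq V_1$ and some item $\iota=(U,j,e_i,u)$ of light type has $q_\iota(C)<1/2$, where $C$ is the sequence of centers of~$K$. This is an exclusion rule, by Lemma~\ref{lem:stable} and because there are only $\poly$ leaders.

Let $T$ be the random broom, and put $\Xi:=\sum_U\nu(U)\Xi_U$. The Leader Lemma gives
\begin{equation}\label{eq:lower}
 \Ex\bigl[\Xi\cdot\one[K\text{ is proper}]\bigr]\ge\eps/21 .
\end{equation}

\subsubsection*{The Contradiction}
Fix a proper $K$ with centers~$C$. Let $I_K$ be the set of items $\iota=(U,j,e_i,u)$ such that $\nu(U)>0$, the triple $(j,i,K)$ is not excluded for~$U$, $u\notin K$, and $i\in\row(u)$. Write $Z_\iota:=Z_{i,u}$. All these items have light type. So they satisfy $q_\iota(C)\ge1/2$, and in particular they are safe for~$C$. We have
\begin{equation}\label{eq:split}
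 \Xi=\frac1m\sum_{\iota\in I_K}\nu(U)M_\iota(T)+\sum_{\iota\in I_K}\nu(U)M_\iota(T)Z_\iota .
\end{equation}

Consider the first term. A ground set $U$ for which the conclusion of the Leader Lemma holds contributes at most $\nu(U)\cdot24g^{25}\cdot8g^8/m$. Any other $U$ contributes at most $\nu(U)B$, by~\eqref{eq:safe}. So the first term contributes at most $192g^{-7}$, plus a negligible amount, to the left side of~\eqref{eq:lower}.

The second term is the mean, over $\vec C$ conditioned on $C_1=C$, of
\[
 \sum_{\iota\in I(\vec C)}\beta_\iota Z_\iota F_\iota(T),\qquad
 \beta_\iota:=\frac{\one[\iota\in I_K\text{ and }\vec C\text{ accepts }\iota]}{q_\iota(C)}\cdot\frac{\nu(U)}{\nu(U)+2^{-n}}\in[0,2],
\]
where summands with $\iota\notin I_K$ are read as~$0$. Fix $\vec C$, and let $\omega_\iota$ and $\theta_\iota$ be as in Lemma~\ref{lem:lewis}. Then
\[
 \sum_\iota\beta_\iota Z_\iota F_\iota(T)=\sum_{\iota'}F_{\iota'}(T)\,\xi(\theta_{\iota'}),\qquad\text{where }
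 \xi(\theta):=\sum_\iota\beta_\iota Z_\iota\omega_\iota\langle\theta_\iota,\theta\rangle .
\]
By~\eqref{eq:safe}, $\sum_{\iota'}F_{\iota'}(T)\le2B$ for \emph{every} broom with centers~$C$. So we need only bound $\max_{\iota'}|\xi(\theta_{\iota'})|$, and the dependence of $b_j(T)$ on the $Z_\iota$ no longer matters.

For a unit vector $\theta$, write $\xi(\theta)=\sum_u\sum_{i\in\row(u)}\alpha_{i,u}Z_{i,u}$ by collecting the items of each type. Only types of weight at most $10\sqrt\delta$ occur. The Cauchy--Schwarz inequality gives
\[
 \sum_u\Bigl(\sum_{i\in\row(u)}|\alpha_{i,u}|\Bigr)^2\le m\sum_{i,u}\alpha_{i,u}^2\le40m\sqrt\delta\sum_\iota\omega_\iota\langle\theta_\iota,\theta\rangle^2=40m\sqrt\delta .
\]
Every $F_{\iota'}$ is a positive multiple of some~$b_j$, so there are at most $r$ distinct vectors $\theta_{\iota'}$. By Hoeffding's inequality,
\[
 \Ex\max_{\iota'}|\xi(\theta_{\iota'})|\le\bigl(80m\sqrt\delta\,\ln(2r)\bigr)^{1/2}.
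\]
This is negligible, and so is the mean of the second term in~\eqref{eq:split}.

Hence the left side of~\eqref{eq:lower} is at most $193g^{-7}<\eps/21$, a contradiction. Therefore $d>n^3/g^\gamma$, which proves Theorem~\ref{thm:matrix}.\qed

\section{Conclusions}\label{sec:concl}
Theorems \ref{thm:main} and~\ref{thm:upper} show that, up to the value of an exponent, there are only two ways to get below $n^3$ variables: merging commodities, at the price of accuracy, and projecting flows out, at the price of exponentially many inequalities. Our exponent $\gamma$ is large, and we have not tried to optimize it. It would be interesting to know whether $D\log r\ge n^3/(\log n)^{O(1)}$ holds for all exact formulations.

The proof uses that a leaf outside $S$ costs nothing, even when its center lies in~$S$. This is true for the inequalities~\eqref{eq:subtour} and for directed cuts, but false for undirected cuts. Our results therefore give no lower bound for constant-factor approximations of the undirected Minimum Spanning Tree problem, for undirected Minimum Cut, or for the subtour relaxation of the Traveling Salesman problem. These seem to be the natural next targets.

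\end{document}
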